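\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\VOA}{\mathcal{V}}

\title{A short proof of the\\ non-semisimple Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Verlinde formula of Gainutdinov and Runkel for factorisable pivotal finite tensor categories, and of its conditional counterpart for pseudo-trace functions of a vertex operator algebra. The original argument rests on Shimizu's theory of internal characters, and in particular on their linear independence. We replace this input by one explicit morphism, written in terms of a pair of dual bases, which turns internal characters into ordinary characters of a finite-dimensional algebra.
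\end{abstract}

\tableofcontents

\section{Introduction}

The Verlinde formula computes the fusion rules of a rational vertex operator algebra (VOA) from the modular $S$-transformation of its characters \cite{Ve,Hu1}. Gainutdinov and Runkel \cite{GR1} extended it beyond the semisimple case in two steps, one categorical and one modular. The purpose of this paper is to prove both statements by a shorter route.

\medskip\noindent
{\em Categorical Verlinde formula:} Let $\Cc$ be a factorisable pivotal finite tensor category. The algebra $\End(\Id_\Cc)$ of natural endomorphisms of the identity functor carries a linear automorphism $S_\Cc$, and each object $X$ determines an element $\phi_X\in\End(\Id_\Cc)$ via its internal character $\chi_X$. By \cite[Thm.\,3.9]{GR1}, the structure constants of the Grothendieck ring are the unique solution of
\begin{equation}\label{eq:intro}
 S_\Cc^{-1}\big(S_\Cc(\phi_U)\circ S_\Cc(\phi_V)\big)=\sum_{W\in\Irr(\Cc)}N_{UV}^{~W}\,\phi_W \ .
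\end{equation}

The identity itself says that characters are additive and multiplicative, and this can be checked directly \cite[Sect.\,2]{GR2}. The substantial part is uniqueness, that is, the linear independence of the $\chi_U$ for simple $U$. For this, both \cite{GR1} and \cite{GR2} appeal to a theorem of Shimizu \cite{Sh1}. Its proofs in \cite{Sh1,Sh3} first develop the structure theory of the adjoint algebra $\int_X X\ot X^*$, in order to show that it surjects onto its semisimple part.

We avoid this theory altogether. Let $G$ be a projective generator, and let $I$ be the object for which $\Cc(X,I)$ is naturally dual to $\Cc(G,X)$. For dual bases $x_j:G\to X$ and $\hat\xi_j:X\to I$, the morphisms
\[
 \sum_j x_j^*\ot\hat\xi_j \;:\; X^*\ot X\longrightarrow G^*\ot I
\]
are dinatural in $X$. The resulting morphism out of the coend takes $\chi_X$ to the ordinary character of the $\End(G)$-module $\Cc(G,X)$ (Lemma~\ref{lem:key}). Independence follows by evaluating on idempotents. Two further short computations then give \eqref{eq:intro} (Theorem~\ref{thm:cat}).

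\medskip\noindent
{\em Modular Verlinde formula:} For a $C_2$-cofinite VOA, characters are replaced by the pseudo-trace functions of \cite{Mi,AN}. Assuming three conjectures, \cite[Thm.\,5.11]{GR1} states that their behaviour under $\tau\mapsto-1/\tau$ determines the Grothendieck ring. We obtain this theorem under the same hypotheses (Theorem~\ref{thm:mod}). The conjectures themselves are not the subject of this paper.

\medskip

The new ingredient is the proof of Lemma~\ref{lem:key}. Lemmas~\ref{lem:add} and~\ref{lem:mult} follow known arguments, which we give in full. Remark~\ref{rem:earlier} contains attributions and a comparison with earlier work.

\bigskip

Throughout, the ground field $k$ is algebraically closed and has characteristic zero. The dual of a vector space $M$ is written $M^\vee$.

\section{Factorisable finite tensor categories}\label{sec:setting}

This section defines the quantities in \eqref{eq:intro}, in the conventions of \cite{GR1}.

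\medskip

Let $\Cc$ be a {\em finite tensor category}, i.e.\ a finite abelian $k$-linear category with a rigid monoidal structure, bilinear tensor product and simple unit $\one$. The tensor product is then exact in both variables \cite[Prop.\,4.2.1]{EGNO}. We suppress associativity and unit isomorphisms. Let $\Irr(\Cc)$ be a set of representatives of the simple objects. The structure constant $N_{UV}^{~W}$ of the Grothendieck ring $\Gr(\Cc)$ is the multiplicity of $W$ in a composition series of $U\ot V$.

Suppose that $\Cc$ is pivotal. Write $\ev_X:X^*\ot X\to\one$ for the evaluation, and $b_X:\one\to X^*\ot X$ for the coevaluation obtained from the pivotal structure (denoted $\widetilde{\mathrm{coev}}_X$ in \cite{GR1}). By duality, the map
\begin{equation}\label{eq:name}
 \Cc(X,Y)\longrightarrow\Cc(\one,X^*\ot Y)\ ,\qquad
 f\longmapsto(\id\ot f)\circ b_X=(f^*\ot\id)\circ b_Y
\end{equation}
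is a linear bijection. The {\em partial trace} of $f\in\End(X\ot Y)$ is
\[
 \ptr_X(f)=(\ev_X\ot\id_Y)\circ(\id_{X^*}\ot f)\circ(b_X\ot\id_Y)\ \in\End(Y)\ .
\]
Since the pivotal structure is monoidal, $\ptr_{X\ot X'}=\ptr_{X'}\circ\ptr_X$.

Let $L=\int^{X\in\Cc}X^*\ot X$ be the coend \cite[Cor.\,5.1.8]{KL}. It comes with morphisms $\iota_X:X^*\ot X\to L$ which are universal among families that are dinatural, meaning that
\begin{equation}\label{eq:dinat}
 \iota_X\circ(f^*\ot\id)=\iota_Y\circ(\id\ot f)\qquad\text{for all } f:X\to Y\ .
\end{equation}
By duality, the dinatural families $X^*\ot X\to\one$ are precisely the families $\ev_X\circ(\id\ot\alpha_X)$ with $\alpha\in\End(\Id_\Cc)$. This gives a linear bijection
\[
 \psi:\End(\Id_\Cc)\longrightarrow\Cc(L,\one)\ ,\qquad
 \psi(\alpha)\circ\iota_X=\ev_X\circ(\id\ot\alpha_X)=\ev_X\circ(\alpha_X^*\ot\id)\ .
\]
The {\em internal character} of $X$ is $\chi_X=\iota_X\circ b_X\in\Cc(\one,L)$.

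\medskip

Now let $\Cc$ also have a braiding $c$, and put $m_{X,Y}=c_{Y,X}\circ c_{X,Y}$. Define $\omega:L\ot L\to\one$ by
\begin{equation}\label{eq:omega}
 \omega\circ(\iota_X\ot\iota_Y)=(\ev_X\ot\ev_Y)\circ(\id_{X^*}\ot m_{X,Y^*}\ot\id_Y)\ .
\end{equation}
One calls $\Cc$ {\em factorisable} if the pairing $\omega$ is non-degenerate (see \cite{Sh2} for equivalent conditions). In this case $\omega$ identifies $L$ with its dual, so that
\[
 \Omega:\Cc(\one,L)\longrightarrow\Cc(L,\one)\ ,\qquad a\longmapsto\omega\circ(a\ot\id)
\]
is bijective.

The definition of $S_\Cc$ and $\phi_X$ requires one more map, see \cite{Ly} and \cite[Sect.\,5.2.3, Cor.\,4.2.13]{KL}. For factorisable $\Cc$, the coend $L$ is a Hopf algebra with a two-sided integral $\Lambda:\one\to L$, which is fixed up to sign by $\omega\circ(\Lambda\ot\Lambda)=\id_\one$, and
\[
 \rho:\Cc(L,\one)\longrightarrow\Cc(\one,L)\ ,\qquad f\longmapsto(f\ot\id)\circ\Delta_L\circ\Lambda
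\]
is bijective. These facts serve only to formulate the theorem: the proof below works for any linear bijection in place of $\rho$. Set
\begin{equation}\label{eq:defs}
 S_\Cc=\psi^{-1}\,\Omega\,\rho\,\psi\ ,\qquad
 \phi_X=\psi^{-1}\rho^{-1}(\chi_X)\ ,\qquad
 \sigma_X=\psi^{-1}\Omega(\chi_X)\ .
\end{equation}
Thus $S_\Cc$ is invertible and $S_\Cc(\phi_X)=\sigma_X$.

\section{The categorical Verlinde formula}\label{sec:cat}

We keep the notation of Section~\ref{sec:setting}. The first two lemmas hold in any pivotal finite tensor category, and the third one uses the braiding.

\medskip

Fix a projective generator $G$ and let $E=\End(G)$. The functor $F=\Cc(G,-)$ is an equivalence from $\Cc$ to finite-dimensional right $E$-modules, where $E$ acts by precomposition \cite[Sect.\,1.8]{EGNO}. Let $\varphi_X\in E^\vee$ be the ordinary character of $FX$,
\begin{equation}\label{eq:varphi}
 \varphi_X(e)=\tr_{FX}(x\mapsto x\circ e)\ .
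\end{equation}
The projective cover $P_W$ of $W\in\Irr(\Cc)$ is a summand of $G$, so it is the image of an idempotent $e_W\in E$. The trace of an idempotent is its rank, and hence
\begin{equation}\label{eq:orth}
 \varphi_U(e_W)=\dim\Cc(P_W,U)=\delta_{U,W}\qquad\text{for } U,W\in\Irr(\Cc)\ .
\end{equation}

\begin{lemma}\label{lem:key}
There is a linear map $\Xi:\Cc(\one,L)\to E^\vee$ such that $\Xi(\chi_X)=\varphi_X$ for all $X\in\Cc$.
\end{lemma}

\begin{proof}
Regard $E^\vee$ as a right $E$-module via $(\lambda\cdot e)(e')=\lambda(ee')$. Choose $I\in\Cc$ and an identification $FI=E^\vee$ of modules. For $\xi\in(FX)^\vee$, the map $x\mapsto\xi(x\circ-)$ is a module map $FX\to E^\vee$. So there is a unique morphism $\hat\xi:X\to I$ with
\begin{equation}\label{eq:hat}
 (\hat\xi\circ x)(e)=\xi(x\circ e)\qquad\text{for } x\in FX\ ,\ e\in E\ .
\end{equation}
By uniqueness, $\hat\xi$ is linear in $\xi$, and $\hat\eta\circ f=\widehat{\eta\circ Ff}$ for $f:X\to Y$ and $\eta\in(FY)^\vee$.

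Let $x_j$ be a basis of $FX$ with dual basis $\xi_j$, and put
\[
 \theta_X=\sum_j x_j^*\ot\hat\xi_j\;:\;X^*\ot X\longrightarrow G^*\ot I\ .
\]
For $f:X\to Y$ and dual bases $y_l$, $\eta_l$ for $FY$ we have
\[
 \theta_X\circ(f^*\ot\id)=\sum_j(f\circ x_j)^*\ot\hat\xi_j
 =\sum_l y_l^*\ot\widehat{\eta_l\circ Ff}=\theta_Y\circ(\id\ot f)\ ,
\]
since both sums equal $\sum_{j,l}\eta_l(f\circ x_j)\;y_l^*\ot\hat\xi_j$. So $\theta$ is dinatural, and there is $\Theta:L\to G^*\ot I$ with $\Theta\circ\iota_X=\theta_X$. Using the bijection \eqref{eq:name}, define $\Xi(a)\in\Cc(G,I)=E^\vee$ by $\Theta\circ a=(\id\ot\Xi(a))\circ b_G$. Again by \eqref{eq:name},
\[
 \Theta\circ\chi_X=\sum_j(x_j^*\ot\hat\xi_j)\circ b_X=\sum_j\big(\id\ot(\hat\xi_j\circ x_j)\big)\circ b_G\ .
\]
With \eqref{eq:hat} this gives $\Xi(\chi_X)(e)=\sum_j\xi_j(x_j\circ e)=\varphi_X(e)$.
\end{proof}

\begin{lemma}\label{lem:add}
If $0\to A\xrightarrow{\,i\,}X\xrightarrow{\,p\,}B\to0$ is exact, then $\chi_X=\chi_A+\chi_B$.
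\end{lemma}

\begin{proof}
Let $\pi:P\to\one$ be an epimorphism with $P$ projective. As $\ot$ is exact, there is $y:P\to B^*\ot X$ with $(\id\ot p)\circ y=b_B\circ\pi$. By \eqref{eq:name}, the morphisms $b_X\circ\pi$ and $(p^*\ot\id)\circ y$ agree after composition with $\id\ot p$. Therefore
\begin{equation}\label{eq:split}
 b_X\circ\pi=(\id\ot i)\circ z+(p^*\ot\id)\circ y
\end{equation}
for some $z:P\to X^*\ot A$. Composing with $i^*\ot\id$ kills the last term and leaves, by \eqref{eq:name}, the equation $(\id\ot i)\circ b_A\circ\pi=(i^*\ot i)\circ z$. As $\id\ot i$ is a monomorphism, $b_A\circ\pi=(i^*\ot\id)\circ z$. Now apply $\iota_X$ to \eqref{eq:split} and use \eqref{eq:dinat}:
\[
 \chi_X\circ\pi=\iota_A\circ(i^*\ot\id)\circ z+\iota_B\circ(\id\ot p)\circ y=(\chi_A+\chi_B)\circ\pi\ .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mult}
We have $\sigma_{X\ot Y}=\sigma_X\circ\sigma_Y$ for all $X,Y\in\Cc$.
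\end{lemma}

\begin{proof}
Put $h_{X,Z}=\ptr_X(m_{X,Z})\in\End(Z)$. By \eqref{eq:omega} we have $\Omega(\chi_X)\circ\iota_Z=\ev_Z\circ(h_{X,Z^*}\ot\id)$, which says that $h_{X,Z^*}$ is the dual of $(\sigma_X)_Z$. Taking duals is faithful and reverses composition, so it suffices to show $h_{X\ot Y,Z}=h_{Y,Z}\circ h_{X,Z}$ for all $Z$. The hexagon axioms give
\[
 m_{X\ot Y,Z}=(\id_X\ot c_{Z,Y})\circ(m_{X,Z}\ot\id_Y)\circ(\id_X\ot c_{Y,Z})\ .
\]
Applying $\ptr_X$ and using naturality of $c$, we get
\[
 \ptr_X(m_{X\ot Y,Z})=c_{Z,Y}\circ(h_{X,Z}\ot\id_Y)\circ c_{Y,Z}=m_{Y,Z}\circ(\id_Y\ot h_{X,Z})\ .
\]
The claim follows by applying $\ptr_Y$.
\end{proof}

We can now prove the categorical formula \cite[Thm.\,3.9]{GR1}.

\begin{theorem}\label{thm:cat}
Let $\Cc$ be a factorisable pivotal finite tensor category. The elements $\phi_W$, $W\in\Irr(\Cc)$, are linearly independent, and for $U,V\in\Irr(\Cc)$,
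\begin{equation}\label{eq:ver}
 S_\Cc^{-1}\big(S_\Cc(\phi_U)\circ S_\Cc(\phi_V)\big)=\sum_{W\in\Irr(\Cc)}N_{UV}^{~W}\,\phi_W\ .
\end{equation}
In particular, the algebra $\End(\Id_\Cc)$, the elements $\phi_W$ and the map $S_\Cc$ determine the structure constants of $\Gr(\Cc)$.
\end{theorem}

\begin{proof}
By \eqref{eq:defs} and Lemma~\ref{lem:mult}, the left hand side of \eqref{eq:ver} is $S_\Cc^{-1}(\sigma_{U\ot V})=\phi_{U\ot V}$. Lemma~\ref{lem:add}, applied along a composition series of $U\ot V$, turns this into the right hand side. The linear map $\Xi\rho\psi$ sends $\phi_W$ to $\varphi_W$ by Lemma~\ref{lem:key}, and the $\varphi_W$ are independent by \eqref{eq:orth}. So \eqref{eq:ver} determines the $N_{UV}^{~W}$ as elements of $k$, and hence as integers.
\end{proof}

\begin{remark}\label{rem:earlier}~
\begin{enumerate}
\item
The linear independence of the $\chi_U$ is due to Shimizu \cite[Thm.\,4.1]{Sh1}, who gave a second proof, valid for pivotal exact module categories, in \cite[Thm.\,5.11]{Sh3}. In \cite{Sh1} one constructs an algebra $A^{\mathrm{ss}}$ which plays the role of the adjoint algebra $A$ modulo its radical, and proves that $A\to A^{\mathrm{ss}}$ is an epimorphism. In \cite{Sh3} the corresponding step is part of a study of ends over topologising subcategories, based on the right adjoint of the action functor into right exact endofunctors. Lemma~\ref{lem:key} has no such step. We never need to know that $\Theta$ or $\Xi$ is injective, since their values on characters can be read off.

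\item
That internal characters are related to characters of $E$-modules is known. In \cite{GR2} the two are linked through the modified trace, and \cite{Sh3} identifies class functions with the dual of zeroth Hochschild homology. The object $I$ is the value on $G$ of the Nakayama functor, and \eqref{eq:hat} is the standard duality behind its coend description \cite{FSS}. What is gained here is that this duality alone suffices to prove independence.

\item
The proof of Lemma~\ref{lem:add} is a version of Deligne's argument for the additivity of traces, cf.\ \cite[Lem.\,2.5.1]{GKP} and \cite[Lem.\,2.1]{GR2}. The $\sigma_X$ are the open Hopf link operators, and Lemma~\ref{lem:mult} is the classical computation for them, cf.\ \cite{Tu} and \cite[Lem.\,2.4]{GR2}. It replaces two inputs of \cite{GR1}, namely that $\chi$ is multiplicative for the product of $L$ \cite{FS,Sh1} and that $\omega$ is a Hopf pairing.

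\item
For ribbon $\Cc$, Schweigert and Woike \cite{SW} lift the statement that $S$ exchanges two products to the level of Hochschild complexes, using a differential graded modular functor.
\end{enumerate}
\end{remark}

\section{The modular Verlinde formula}\label{sec:mod}

In this section $k=\mathbb{C}$. Let $\VOA$ be a $C_2$-cofinite VOA which is simple, isomorphic to its contragredient module, and non-negatively graded with $\VOA_0=\mathbb{C}1$. Let $\Cc=\Rep(\VOA)$ be its category of quasi-finite-dimensional generalised modules. This is a finite abelian braided monoidal category with bilinear tensor product and simple unit $\VOA$ \cite{Hu2,HLZ}. Choose a projective generator $G$, and define $E$, $\varphi_X$ and $e_W$ as in Section~\ref{sec:cat}. The $\varphi_X$ lie in the space of central forms
\[
 C(E)=\{\varphi\in E^\vee\mid\varphi(ee')=\varphi(e'e)\text{ for all }e,e'\in E\}\ .
\]

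Let $C_1(\VOA)$ be Zhu's space of torus one-point functions \cite{Zh}. It has the automorphism $\xi\mapsto\xi|_S$, where $\xi|_S(v,\tau)=\tau^{-n}\xi(v,-1/\tau)$ for $v$ of degree $n$ in Zhu's grading. Each generalised $L_0$-eigenspace $G_h$ is a projective $E$-module.\footnote{The functor $-\ot_EG$ is inverse to $F$ and hence exact. So the finite-dimensional summands $G_h$ of $G$ are flat, and therefore projective. This is the argument of \cite[Prop.\,5.2]{GR1}, credited there to E.~Meir.} A form $\varphi\in C(E)$ thus induces Hattori--Stallings traces $t^\varphi_{G_h}$ on $\End_E(G_h)$, and the {\em pseudo-trace function}
\[
 \xi_G^\varphi(v,\tau)=\sum_h t^\varphi_{G_h}\big(o(v)\,e^{2\pi i\tau(L_0-c/24)}\big)
\]
belongs to $C_1(\VOA)$ \cite[Thm.\,4.3.4]{AN}. Here $o(v)$ is the zero mode of $v$, and $c$ is the central charge.

The following hypotheses are Conjectures 5.7, 5.8 and 5.10 of \cite{GR1}.
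\begin{enumerate}
\item[(H1)] $\Cc$ is rigid, pivotal and factorisable.
\item[(H2)] The map $C(E)\to C_1(\VOA)$, $\varphi\mapsto\xi_G^\varphi$, is bijective. We may then define an automorphism $S_\VOA$ of $C(E)$ by $\xi_G^{S_\VOA(\varphi)}=\xi_G^\varphi|_S$.
\item[(H3)] The form $\delta=S_\VOA(\varphi_\VOA)$ induces a non-degenerate pairing on $E$. For one of the two signs of $\Lambda$, the resulting bijection
\[
 \hat\delta:\End(\Id_\Cc)\longrightarrow C(E)\ ,\qquad\alpha\longmapsto\delta(\alpha_G\circ-)
\]
satisfies $\hat\delta\circ S_\Cc=S_\VOA\circ\hat\delta$ and $\hat\delta(\phi_U)=\varphi_U$ for all $U\in\Irr(\Cc)$.
\end{enumerate}
The map $\hat\delta$ is bijective because $\alpha\mapsto\alpha_G$ identifies $\End(\Id_\Cc)$ with the centre of $E$, and $\delta(z\circ-)$ is a central form exactly when $z$ is central. Define a product on $C(E)$ by $\hat\delta(\alpha)\bullet\hat\delta(\beta)=\hat\delta(\alpha\circ\beta)$. We obtain \cite[Thm.\,5.11]{GR1}:

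\begin{theorem}\label{thm:mod}
Assume {\em (H1)--(H3)}. For $A,B\in\Irr(\Rep(\VOA))$ there are unique numbers $N_{AB}^{~W}$ such that
\begin{equation}\label{eq:modver}
 S_\VOA^{-1}\big(S_\VOA(\varphi_A)\bullet S_\VOA(\varphi_B)\big)=\sum_{W\in\Irr(\Rep(\VOA))}N_{AB}^{~W}\,\varphi_W\ ,
\end{equation}
and these are the structure constants of $\Gr(\Rep(\VOA))$.
\end{theorem}

\begin{proof}
By (H1), equation \eqref{eq:ver} holds in $\Rep(\VOA)$. By (H3), applying $\hat\delta$ to it gives \eqref{eq:modver}, with the structure constants as coefficients. These are unique, since by \eqref{eq:orth} the coefficient of $\varphi_W$ is the value of the left hand side on $e_W$.
\end{proof}

\begin{remark}~
\begin{enumerate}
\item This proof uses only the identity \eqref{eq:ver}, and so only Lemmas~\ref{lem:add} and~\ref{lem:mult}. Under (H3), independence comes from ordinary characters without the help of Lemma~\ref{lem:key}.
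\item Hypothesis (H2) has since been proved, in the language of vacuum torus conformal blocks, by Gui and Zhang \cite{GZ}. We do not use their result.
\end{enumerate}
\end{remark}

\section{Example: Hopf algebras}

We illustrate Lemma~\ref{lem:key} for finite-dimensional left modules over a finite-dimensional Hopf algebra $H$, with pivotal structure given by the action of a group-like element $g$. Take $G=H$. Then $FX=X$, and each of $L$, $G^*$ and $I$ has underlying vector space $H^\vee$. For $x\in X$ and $\xi\in X^\vee$, the three elements $\iota_X(\xi\ot x)$, $x^*(\xi)$ and $\hat\xi(x)$ all equal the matrix coefficient $h\mapsto\xi(hx)$. Hence
\[
 \theta_X(\xi\ot x)(h\ot h')=\sum_j\xi(hx_j)\,\xi_j(h'x)=\xi(hh'x)\ ,
\]
so that $\Theta:H^\vee\to H^\vee\ot H^\vee$ is the transpose of the product of $H$. From $b_X(1)=\sum_j\xi_j\ot g^{-1}x_j$ one finds
\[
 \chi_X(h)=\tr_X(hg^{-1})\ ,\qquad\Xi(a)(h)=a(gh)\ .
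\]
Thus $\Xi$ is the familiar shift by the pivot, which takes quantum characters to ordinary ones. Lemma~\ref{lem:key} shows that this shift can be performed without a fibre functor.

\end{document}
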